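\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathscr F}
\def\G{\mathscr G}
\def\w{\omega}
\def\so{\mathfrak{so}}
\def\e{\mathfrak e}
\def\g{\mathfrak g}
\def\Spin{\operatorname{Spin}}
\def\im{\operatorname{im}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title[Complete Continuation of Riemannian Germs]{Analytic Riemannian Germs:\\ Complete Continuation and Obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rinow and Myers showed that the germ of a real-analytic Riemannian metric belongs to at most one complete simply connected manifold. In this paper we solve the corresponding existence problem. A germ without Killing fields belongs to a complete orbifold if and only if its radial coframe continues analytically to $\R^n$ and the covariant derivatives of its curvature have no poles along the rays. For Einstein metrics only the curvature itself has to be checked. In general there is one further obstruction, a group of periods. We also determine when the continuation can be a manifold, and we give examples in which the obstructions occur.
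\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Definitions and Background}
Let $g$ be the germ of a real-analytic Riemannian metric in dimension $n\ge2$, written in normal coordinates at the origin of $V=\R^n$. Parallel translation of the standard basis along rays gives an orthonormal frame field. Its dual is the {\em radial coframe} $\theta$, which we regard either as a $V$-valued 1-form or as a matrix-valued function. We write $\delta=\det\theta$, and we let $R_k$ be the function formed by the components of $\nabla^kR$ in this frame. A {\em complete continuation} of $g$ is a connected complete analytic Riemannian orbifold which has $g$ as a germ in one of its uniformizing charts.

The problem of continuing a given germ to a complete manifold goes back to the work of Hopf \cite{H} and Rinow \cite{R} on surfaces, and of Myers \cite{M} in higher dimensions. Its uniqueness half has been understood since then.

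\begin{theorem}[Cartan, Rinow, Myers]\label{unique}
Two analytic Riemannian germs, each with a chosen orthonormal frame, are isomorphic if all the tensors $\nabla^kR$ have the same components in these frames. An isometry between connected open subsets of complete simply connected analytic manifolds extends to a global isometry.
\end{theorem}

(See \cite{KN}, Chapter VI.) The existence half asks which coframes on $V$ are obtained by pulling back under the exponential map of a complete metric. Equivalently, it asks which curvature functions occur in the reconstruction theorems of Cartan \cite{C} and Ambrose \cite{A}. If $\theta$ continues analytically to $V$ and $\delta$ never vanishes, then $|\theta|^2$ is itself a complete metric. The difficulty comes from the zeros of $\delta$, the would-be conjugate points. There the data degenerate, and near a fold of the exponential map they describe only one side of a hypersurface in the space to be constructed.

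We know of three earlier lines of work on existence. O'Neill \cite{ON} constructed Riemannian coverings by making identifications in a tangent space; the relation that governs the identifications is part of his hypothesis. Kowalski and Belger \cite{KB} treated the local problem of realizing prescribed tensors $\nabla^kR$ at a point, under a growth condition in $k$. Fernandes and Struchiner \cite{FS1,FS2}, following Bryant \cite{B}, used Lie algebroids to study global solutions of Cartan's realization problem. Their criteria are phrased in terms of a classifying manifold, which has to be known globally. We are not aware of an earlier criterion that starts from the radial data of one germ and allows conjugate points.

\subsection*{Our Approach}
We work with the structure equations of the radial frame and all their prolongations. Each prolongation requires a division by $\delta$. The Jacobi equation forces $\delta$ to have only real roots near a real zero, so that the absence of poles on real rays makes every $R_k$ holomorphic on one fixed polydisc. Cauchy estimates then give factorial bounds, although no uniformity in $k$ was assumed. (This step is an elementary relative of Gabrielov's theorem \cite{G} on formal and convergent composite functions.) The bounds produce full analytic charts around the conjugate points. We assemble these charts in the space of framed germs, and prove that this space is complete.

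\subsection*{Outline and Summary of Results}
In \S\ref{frames} we define {\em regular} germs. A germ turns out to be regular exactly when $\theta$ continues analytically to $V$ and no $|R_k|^2$ has a pole on any ray, but the definition only asks for this until just beyond the first conjugate points. We show that regularity is necessary for a complete continuation, and we construct the local charts.

Section \ref{global} contains the main results. A germ without Killing fields has a complete continuation if and only if it is regular (Theorem \ref{mainA}). An arbitrary germ has one if and only if it is regular and its period group is discrete (Theorem \ref{mainB} and Prop.~\ref{surfaces}). Theorem \ref{mainB} also gives the condition for the continuation to be a manifold. In \S\ref{einstein} we show that for Einstein germs the conditions on $R_1,R_2,\ldots$ follow from the condition on $R_0$.

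The examples of \S\ref{examples} show that in general no finite number of the $R_k$ will do, and that orbifolds and periods cannot be avoided. Our results are confined to analytic metrics. The last example shows that the same criterion fails for $C^\infty$ data, and we do not solve the problem in that category.

\section{Moving Frames}\label{frames}

\subsection{Structure Equations along Rays}
Let $\w$ be the $\so(n)$-valued connection form of the radial frame, and let $D=d+\w$ be the covariant derivative on tensor-valued functions. Near the origin,
\begin{equation}\label{streqs}
d\theta=-\w\wedge\theta,\qquad
d\w+\w\wedge\w=\tfrac12R_0(\theta,\theta),\qquad
DR_k=R_{k+1}(\theta),
\end{equation}
where in the last equation $\theta$ is inserted in the first slot. For a unit vector $u$ put $\Theta(t)=t\,\theta_{tu}$. For $w\in V$, the Jacobi equation and the radial part of the second structure equation read
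\begin{equation}\label{jacobi}
\Theta''w+R_0(\Theta w,u)u=0,\qquad
\bigl(t\,\w_{tu}(w)\bigr)'=R_0(u,\Theta w),
\end{equation}
with $\Theta(0)=0$ and $\Theta'(0)=I$. In particular,
\begin{equation}\label{wronski}
\Theta^T\Theta'=\Theta'^T\Theta.
\end{equation}

Suppose that $\theta$ continues analytically to a star-shaped open set $\Omega\subset V$. Solving \eqref{streqs} expresses $\w$ and each $R_k$ as a polynomial in $1/\delta$ and the derivatives of $\theta$. These expressions define $\w$ and $R_k$ wherever $\delta\ne0$, and \eqref{streqs}--\eqref{wronski} persist by analyticity. Since $\delta(0)=1$, the restrictions of $\w$ and $R_k$ to any ray are meromorphic.

\begin{defn}\label{regular}
The germ $g$ is {\em regular} if there is a star-shaped open set $\Omega$ such that
\begin{itemize}
\item[(a)] $\theta$ continues analytically to $\Omega$;
\item[(b)] every ray either lies in $\Omega$ or passes through a zero of $\delta$ in $\Omega$;
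\item[(c)] for every $k\ge0$, the function $|R_k|^2$ has no pole in $\Omega$ on any ray.
\end{itemize}
\end{defn}

By a {\em Cartan space} we mean an analytic manifold $P$ with a coframe $(\theta,\w)$, taking values in $\e=V\oplus\so(n)$, which is locally isomorphic to the orthonormal frame bundle of an analytic Riemannian $n$-manifold. It carries functions $R_k$ satisfying \eqref{streqs}, the metric $|\theta|^2+|\w|^2$, and vector fields $X_a$, $a\in\e$, dual to the coframe. These fields have constant length, so they are complete when $P$ is. The frame bundle of a complete analytic orbifold is a complete Cartan space.

\begin{prop}\label{necessary}
A germ that has a complete continuation is regular, with $\Omega=V$.
\end{prop}

\begin{proof}
Let $P$ be the frame bundle of the continuation. Let $s(v)\in P$ be the result of following $X_v$ for unit time, starting at the initial frame. The map $s:V\to P$ is analytic, and near the origin it is the radial frame. Pulling back by $s$ extends $\theta$ and all the $R_k$ analytically to $V$.
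\end{proof}

\subsection{The Conjugate Locus}\label{conjsec}
In this subsection we assume (a), and we assume (c) only for $k=0$. On each ray, \eqref{jacobi} is then a linear equation with analytic coefficients. Hence $\w$ has no poles on rays, and
\begin{equation}\label{kernels}
\ker\Theta\cap\ker\Theta'=0.
\end{equation}
By \eqref{wronski} and \eqref{kernels}, $\Theta'$ maps $\ker\Theta$ isomorphically onto $(\im\Theta)^\perp$. It follows, by using a basis adapted to $\ker\Theta$, that the order of a zero of $\delta$ along a ray is $\dim\ker\theta$, and that $\theta^{-1}$ has a simple pole there whose residue has image $\ker\theta$.

Let $v_0=t_0u_0$ be a zero of $\delta$. Near $v_0$ we use polar coordinates $(t,y)$, where $y\in\R^{n-1}$ are analytic coordinates on the unit sphere centered at $u_0$. We extend $\theta$ holomorphically in $(t,y)$.

\begin{lemma}\label{realroots}
If $y$ is real and $(t,y)$ is a zero of $\delta$ sufficiently close to $(t_0,0)$, then $t$ is real.
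\end{lemma}

\begin{proof}
By \eqref{wronski} there is a holomorphic matrix $Q(t,\tau,y)$ such that
$$\Theta(\tau)^T\Theta'(t)-\Theta'(\tau)^T\Theta(t)=(\tau-t)\,Q(t,\tau,y),$$
and $Q(t,t,y)=\Theta'^T\Theta'-\Theta''^T\Theta$. Suppose that $y$ is real, $t$ is not real, and $\Theta(t)w=0$ for a unit vector $w\in\C^n$. Then $\Theta(\bar t)\bar w=0$, and therefore $\bar w^TQ(t,\bar t,y)w=0$. If such points accumulated at $(t_0,0)$, a limit of the vectors $w$ would satisfy $\Theta(t_0)w=0$ and $|\Theta'(t_0)w|^2=0$. This contradicts \eqref{kernels}.
\end{proof}

By the Weierstrass preparation theorem we may choose a polydisc
$$U=\{|t-t_0|<4a,\ |y_j|<3b\},$$
with real points in $\Omega$, on which $\theta$ is holomorphic and $\delta$ is a nowhere zero multiple of a monic polynomial $q(t,y)$ in $t$. We may also arrange that all roots of $q$ lie in $|t-t_0|<a$, and that they are real when $y$ is real.

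\begin{lemma}\label{division}
Let $f$ be holomorphic on $U$. Suppose that $f/\delta^l$ has no real pole in $t$, for each $y$ in a nonempty open set of real values. Then $f/\delta^l$ is holomorphic on $U$.
\end{lemma}

\begin{proof}
Weierstrass division on $U$ gives $f=hq^l+r$, where $h$ is holomorphic and $r$ is a polynomial in $t$ of degree less than $\deg q^l$, with coefficients holomorphic in $y$. For the given values of $y$, Lemma \ref{realroots} shows that $r/q^l$ has no complex poles either. So $r$ vanishes for these values, and hence identically.
\end{proof}

In particular, $\w$ and $R_0$ are holomorphic on $U$, and thus analytic throughout $\Omega$.

\subsection{Local Charts}
We now assume (a) and (c).

\begin{prop}\label{estimate}
Every $R_k$ is analytic on $\Omega$. Each $v_0\in\Omega$ has a neighborhood on which $|R_k|\le C^{k+1}k!$ for all $k$, with $C$ independent of $k$.
\end{prop}

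\begin{proof}
Suppose that $\delta(v_0)=0$. By Lemma \ref{division}, all the $R_k$ are holomorphic on the same polydisc $U$. For $0\le\lambda\le1$, let $\|\cdot\|_\lambda$ be the supremum of the Hermitian norm over
$$|t-t_0|\le(2+\lambda)a,\qquad |y_j|\le(1+\lambda)b.$$
By the maximum principle in $t$, this supremum is attained where $|t-t_0|=(2+\lambda)a$. At such points $\theta^{-1}$ is bounded independently of $\lambda$. The form $\w$ acts on tensors with $k+4$ indices with norm at most $(k+4)|\w|$. The last equation in \eqref{streqs} and Cauchy's inequality therefore give
$$\|R_{k+1}\|_\lambda\le C_1\Bigl(\frac1{\lambda'-\lambda}+k+4\Bigr)\|R_k\|_{\lambda'},
\qquad 0\le\lambda<\lambda'\le1,$$
with $C_1$ independent of $k$. Applying this $k$ times, in steps of size $1/k$, we obtain $\|R_k\|_0\le(6C_1k)^k\|R_0\|_1$. Since $k^k\le e^kk!$, the estimate follows. If $\delta(v_0)\ne0$, the same iteration works on a polydisc where $\theta^{-1}$ is bounded.
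\end{proof}

\begin{prop}\label{chart}
Each $v_0\in\Omega$ has a neighborhood $B$ and an analytic map $s$ from $B$ to a Cartan space, which pulls back $\theta$, $\w$ and the $R_k$ to the forms and functions of the same names on $B$.
\end{prop}

\begin{proof}
Let $v_1$ be a point near $v_0$ at which $\delta\ne0$, and consider the germ of the metric $|\theta|^2$ at $v_1$. In its own normal coordinates $w$ and its own radial frame, its curvature is
$$\sum_{k\ge0}\frac1{k!}R_k(v_1)(w,\ldots,w).$$
By Prop.~\ref{estimate}, this series converges and is bounded by $2C$ for complex $|w|<1/(2C)$. Solving the Jacobi equation, we find that the radial coframe of this germ is analytic, and within $1/2$ of the identity, on a ball $N=\{|w|<\varepsilon\}$. Here $\varepsilon$ depends only on $C$ and $n$ (compare \cite{KB}). So the germ extends to an analytic metric on $N$. Let $P$ be its frame bundle, and let $x_1\in P$ be the standard frame at the center.

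Choose a ball $B$ about $v_0$ so small that $\int|\theta|<\varepsilon/2$ along every segment in $B$, and take $v_1\in B$. For $v\in B$, let $c$ be the segment from $v_1$ to $v$, and solve
$$x'(\tau)=X_{(\theta,\w)(c'(\tau))}(x(\tau)),\qquad x(0)=x_1.$$
The projection of $x$ to $N$ has length less than $\varepsilon/2$, so the solution exists for $0\le\tau\le1$. The point $s(v)=x(1)$ depends analytically on $v$. Near $v_1$, the map $s$ is the given frame field, carried to $N$ by the local isometry. The pullback identities thus hold near $v_1$, and by analyticity on all of $B$.
\end{proof}

\section{Complete Continuation}\label{global}

\subsection{The Space of Framed Germs}
The construction in this subsection is the classifying manifold of a coframe, as in \cite{FS1}. On any Cartan space let $\rho=(R_0,R_1,\ldots)$, and let $\G$ be the set of all sequences that occur as values of $\rho$. We use the following theorem of Nomizu \cite{N}. On the frame bundle of a connected analytic manifold, the space $\bigcap_k\ker dR_k$ has constant dimension, and it consists of the values of the lifted local Killing fields.

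Consequently, near any point of a Cartan space and for $k$ large, the map $(R_0,\ldots,R_k)$ has constant rank, and its fibers are the local orbits of the Killing fields. All the $R_j$ are constant on these orbits. So $\rho$ is injective on a small transversal to the orbits, and we use such transversals as charts on $\G$. By Theorem \ref{unique} the charts overlap in open sets and are analytically compatible. The functions $R_k$ are continuous and separate points, so $\G$ is Hausdorff.

Each map $\rho:P\to\G$ is a submersion. The fields $X_a$ descend to $\G$ and span its tangent spaces. We give $\G$ the metric that makes every $\rho$ a Riemannian submersion; its dual is $\sum X_a\otimes X_a$, summed over an orthonormal basis of $\e$. Rotating the frame defines an isometric action of $SO(n)$ on $\G$.

Let $\rho_0$ be the sequence of $g$ at the origin, and let $\F$ be the component of $\G$ containing $\rho_0$. It is a connected Riemannian manifold, and hence is second countable.

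Suppose that $g$ is regular. By Prop.~\ref{chart},
$$\sigma(v)=(R_0(v),R_1(v),\ldots)$$
defines an analytic map $\sigma:\Omega\to\F$, and $t\mapsto\sigma(tu)$ is an integral curve of $X_u$. For a unit vector $u$, let $c(u)\in(0,\infty]$ be the first zero of $\delta(tu)$, and put
$$E=\{tu : |u|=1,\ 0\le t\le c(u),\ t<\infty\}.$$
Condition (b) says that $E\subset\Omega$. By Lemma \ref{realroots}, a zero of $\delta$ persists as a real zero on nearby rays. Thus $c$ is upper semicontinuous, and $E$ is closed in $V$.

\begin{prop}\label{complete}
If $g$ is regular, then $\F$ is complete and $\F=SO(n)\cdot\sigma(E)$.
\end{prop}

\begin{proof}
Let $r$ be the distance in $\F$ from the compact orbit $O=SO(n)\cdot\rho_0$. Consider a unit speed geodesic $\tau:[0,L]\to\F$ that realizes the distance from $O$ to its endpoint. We claim that $\tau(L)\in SO(n)\cdot\sigma(Lu)$ for a unit vector $u$ with $L\le c(u)$.

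After a rotation we may assume that $\tau(0)=\rho_0$. For small $t$, lift $\tau$ to the frame bundle of $g$, orthogonally to the fibers of $\rho$. The lift is a geodesic, and it starts orthogonally to the $SO(n)$-orbit because $\tau'(0)\perp O$. It is therefore an integral curve of $X_u$ for a unit vector $u\in V$. By analyticity $\tau$ is an integral curve of $X_u$ on all of $[0,L]$.

For each $t\in[0,L]$, take the framed germ with sequence $\tau(t)$. Write it in Fermi coordinates along the geodesic with direction $u$, centered at $(t,0)\in\R\times u^\perp$. By Theorem \ref{unique}, these germs agree for nearby values of $t$. They define a metric near the segment $[0,L]\times\{0\}$, for which the segment is a geodesic. If $L>c(u)$, then by \eqref{jacobi} this geodesic has an interior conjugate point, so there is a shorter curve with the same endpoints. Transport the frame in parallel along that curve and apply $\rho$. The result is a curve of length less than $L$ from $\rho_0$ to the orbit of $\tau(L)$. Since $r$ is invariant, this is impossible, and the claim follows.

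Now let $T>0$ be the supremum of those $t$ for which $\{r\le t\}$ is compact, and suppose that $T<\infty$. Every point with $r<T$ is reached by a minimizing geodesic from $O$. By the claim, $\{r<T\}$ lies in the compact set
$$SO(n)\cdot\sigma\bigl(E\cap\{|v|\le T\}\bigr).$$
So its closure $\{r\le T\}$ is compact. By local compactness, so is $\{r\le T+\varepsilon\}$ for small $\varepsilon$, which is a contradiction. Hence $T=\infty$, and both assertions follow.
\end{proof}

\subsection{Germs without Killing Fields}
Let $\g$ denote the Lie algebra of germs of Killing fields of $g$.

Suppose that on a connected complete Cartan space $P$ the fields $X_a$, $a\in\so(n)$, generate an action of $SO(n)$ or $\Spin(n)$. This action is locally free and isometric. Its local leaf spaces are analytic Riemannian $n$-manifolds, on which the finite stabilizers act through their images in $SO(n)$. The quotient of $P$ is thus a complete analytic orbifold, and it is a manifold if these images are all trivial.

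\begin{theorem}\label{mainA}
Assume that $\g=0$. Then $g$ has a complete continuation if and only if it is regular. If in addition there is no $v\in E$ such that a nontrivial rotation fixes all the $R_k(v)$, then $g$ is the germ of a complete manifold.
\end{theorem}

\begin{proof}
Necessity is Prop.~\ref{necessary}. Since $\g=0$, the maps $\rho$ into $\F$ are local diffeomorphisms, and $\F$ is itself a Cartan space. If $g$ is regular, then $\F$ is complete by Prop.~\ref{complete}, and $\F/SO(n)$ is a complete continuation. By the same proposition, the additional hypothesis says that the action is free.
\end{proof}

\subsection{The General Case}
On a Cartan space, the bracket $[X_a,X_b]$ is a combination of the fields $X_c$ whose coefficients depend only on $R_0$. These coefficients make $A=\F\times\e$ into a Lie algebroid with anchor $a\mapsto X_a$. (The Jacobi identity holds because local sections of $A$ pull back injectively to vector fields on Cartan spaces.) The anchor is surjective, and its kernel at $\rho_0$ is isomorphic to $\g$. We need the following result; see \cite{Mac} and \cite{CF}.

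\begin{theorem}[Mackenzie, Crainic--Fernandes]\label{integrable}
Let $A$ be a Lie algebroid with surjective anchor over a connected manifold $\F$. Let $\widetilde G$ be the simply connected group whose Lie algebra is the kernel of the anchor at a base point. Then $A$ determines a monodromy homomorphism from $\pi_2(\F)$ to the center of $\widetilde G$. Its image is discrete if and only if $A\cong TQ/G$ for some principal bundle $Q\to\F$, with structure group $G$.
\end{theorem}

For $n\ge3$, we call this image the {\em period group} of the germ $g$. It is automatically discrete when $\g$ has trivial center.

\begin{theorem}\label{mainB}
Let $n\ge3$. A germ $g$ has a complete continuation if and only if it is regular and its period group is discrete. In that case there is a unique complete simply connected Cartan space $\widetilde P$ on which $\rho$ takes the value $\rho_0$. The germ belongs to a complete manifold if and only if all stabilizers of the action of $\Spin(n)$ on $\widetilde P$ lie in $\{\pm1\}$. This holds if no $\sigma(v)$, $v\in E$, is fixed by a nontrivial rotation.
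\end{theorem}

\begin{proof}
Suppose that $g$ has a complete continuation. It is regular by Prop.~\ref{necessary}. Let $\widetilde P$ be the universal cover of the component of the frame bundle that contains the initial frame. The map $\rho:\widetilde P\to\F$ is onto, because the $X_a$ are complete on $\widetilde P$ and span $T\F$. The automorphisms of the coframe of $\widetilde P$ form a closed group $G$ of isometries, which acts freely and properly. Theorem \ref{unique}, applied to the metric of $\widetilde P$, shows that $G$ is transitive on the fibers of $\rho$. So $\rho$ is a principal $G$-bundle and $A\cong T\widetilde P/G$. By Theorem \ref{integrable} the period group is discrete.

Conversely, suppose that $g$ is regular and that $A\cong TQ/G$. Then $Q$ carries a $G$-invariant frame of vector fields $X_a$, which project to those of $\F$ and have the prescribed brackets. For any Cartan space $P$ over $\F$, the fields $(X_a,X_a)$ span an involutive distribution on $Q\times_\F P$, and its leaves are graphs of local isomorphisms. Hence $Q$ is a Cartan space, and its projection to $\F$ is $\rho$. The base $\F$ is complete by Prop.~\ref{complete}, and $G$ acts by isometries and transitively on the fibers. Therefore $Q$ is complete. Let $\widetilde P$ be the universal cover of a component of $Q$. The complete fields $X_a$, $a\in\so(n)$, generate an action of the simply connected compact group $\Spin(n)$, and $\widetilde P/\Spin(n)$ is a complete continuation.

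The uniqueness of $\widetilde P$ follows from Theorem \ref{unique}. If the stabilizers lie in $\{\pm1\}$, then the quotient is a manifold. If $g$ belongs to a complete manifold, then $\widetilde P$ covers a component of its frame bundle equivariantly, so the stabilizers lie in $\{\pm1\}$. The last assertion holds because $\rho$ is equivariant and $\F=SO(n)\cdot\sigma(E)$.
\end{proof}

Dimension two reduces to dimension three.

\begin{prop}\label{surfaces}
A two-dimensional germ $g$ belongs to a complete orbifold, or to a complete manifold, if and only if the same is true of $g+dz^2$.
\end{prop}

\begin{proof}
In one direction, take the product with a line. In the other, let $\widetilde P$ be the space given by Theorem \ref{mainB} for $g+dz^2$. Near the initial frame, the components $\xi$ of $\partial/\partial z$ satisfy the linear system $d\xi+\w\xi=0$. Since $\widetilde P$ is analytic and simply connected, $\xi$ extends to a global solution, and $\langle\xi,\theta\rangle=dz$ for a global function $z$. Consider the component through the initial frame of the closed submanifold $\{\xi=(0,0,1),\ z=0\}$. It is a complete Cartan space for $g$, and it is invariant under $\Spin(2)$. Its quotient is a complete continuation of $g$, and is a manifold if the stabilizers lie in $\{\pm1\}$.
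\end{proof}

\section{Einstein Germs}\label{einstein}

For Einstein metrics, the infinitely many conditions in (c) reduce to one.

\begin{theorem}\label{mainC}
An Einstein germ is regular if $\theta$ continues analytically to $V$ and $|R_0|^2$ has no pole on any ray. In particular, for an Einstein germ without Killing fields, these two conditions are necessary and sufficient for a complete continuation.
\end{theorem}

\begin{proof}
By \S\ref{conjsec}, $\w$ and $R_0$ are analytic on $V$. Assume that $R_0,\ldots,R_k$ are analytic on $V$, and put $f=R_k$. For an Einstein metric, the rough Laplacian $\Delta f$ is a sum of contractions of the tensors $R_i\otimes R_j$ with $i+j=k$. So $\Delta f$ is locally bounded on $V$. We will deduce that $R_{k+1}=Df\circ\theta^{-1}$ is analytic.

Consider a polydisc $U$ as in \S\ref{conjsec}. For $y$ in a dense open set of real values, the roots of $q$ are locally analytic functions of $y$ with constant multiplicities. Let $t=\gamma(y)$ be such a root, with multiplicity $m$, and put $s=t-\gamma(y)$. On the hypersurface $\Sigma=\{s=0\}$ the kernel of $\theta$ has dimension $m$, and $s\theta^{-1}$ is analytic near $\Sigma$. By the description of the residue of $\theta^{-1}$, and by Lemma \ref{division}, it suffices to show that
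\begin{equation}\label{goal}
Df=0\quad\text{on }\ker\theta\text{ along }\Sigma.
\end{equation}

By Gauss's lemma, $\ker\theta$ is tangent to the spheres $t=\text{const}$. We extend sections $\xi$ of $\ker\theta$ off $\Sigma$ so that they commute with $\partial_t$. The first structure equation gives
$$\theta(\xi)=s\,\nu(\xi)+O(s^2),\qquad \nu(\xi)=D_\xi u,$$
where $u=\theta(\partial_t)$. By \S\ref{conjsec}, $\nu$ is an isomorphism from $\ker\theta$ onto $(\im\theta)^\perp$. For two sections $\xi,\xi'$ we have, on $\Sigma$,
\begin{equation}\label{twofields}
0=d\theta(\xi,\xi')=\xi(s)\nu(\xi')-\xi'(s)\nu(\xi)-\theta([\xi,\xi']).
\end{equation}
Thus if $m\ge2$, the kernel is tangent to $\Sigma$ and integrable. (For an actual exponential map this is due to Warner \cite{W}.) By continuity, it is enough to prove \eqref{goal} in two cases.

\medskip
\underline{1. $m=1$ and the kernel is transverse to $\Sigma$.}
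Let $e_i$ be the frame dual to $\theta$. The fields $\xi_i=se_i$ are analytic, and on $\Sigma$ they span $\ker\theta$. Since $\w$ is analytic,
$$\Delta f=-s^{-3}\sum_i\xi_i(s)\,D_{\xi_i}f+O(s^{-2}).$$
On $\Sigma$ write $\xi_i=c_i\xi$. Then $(\sum c_i^2)\,\xi(s)\,D_\xi f=0$, which gives \eqref{goal}.

\medskip
\underline{2. The kernel is everywhere tangent to $\Sigma$.}
Choose coordinates $y=(\phi,z)$, $\phi\in\R^m$, in which the kernel is spanned by the fields $\partial/\partial\phi_i$. Then $\gamma$ depends only on $z$. We work in the coordinates $(s,\phi,z)$, near the leaf $L=\{s=0,\ z=0\}$. Since $\theta$ vanishes on $L$, the connection $\w$ is flat there, and we use a parallel trivialization along $L$.

By the first structure equation, the vectors $w_j=\theta(\partial/\partial z_j)$ are parallel along $L$. Together with $u$ they form a basis of $\im\theta$. Let $W$ be the span of the $w_j$. The derivatives of $u$ along $L$ are orthogonal to $\im\theta$, so the $W$-component of $u$ is constant. Its component $u^\perp$ in $W^\perp$ therefore has constant nonzero length, and it maps $L$ locally diffeomorphically to a round sphere $S^m\subset W^\perp$.

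Substitute $s=\varepsilon\hat s$ and $z=\varepsilon\hat z$, and let $\varepsilon\to0$. Then $\theta/\varepsilon$ converges smoothly to $dx$, where
$$x=\hat s\,u(\phi)+\sum_j\hat z_jw_j,$$
and $x$ is a system of Euclidean coordinates on $\{\hat s>0\}$. The function $f$ converges to its restriction $f_0(\phi)$ to $L$. Since $\varepsilon^2\Delta f\to0$, the function $f_0$ is harmonic in the coordinates $x$. It depends only on the direction of the $W^\perp$-component of $x$. Hence $f_0$ is a harmonic function on an open subset of $S^m$.

To see that $f_0$ is constant, we continue it along great circles. Fix $v_0\in L$, let $S\subset V$ be the sphere of radius $|v_0|$, and let $p=u^\perp(v_0)$. For $v\in S$, the map $\xi\mapsto(\theta(\xi),D_\xi u)$ is injective on $T_vS$ by \eqref{kernels}. Let $\Lambda_v$ be its orthogonal left inverse. For $\eta\in T_pS^m$ put $\kappa(\tau)=\exp_p(\tau\eta)$, and consider the system
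$$v'=\Lambda_v(0,h\kappa'),\qquad h'=-\w(v')h,\qquad v(0)=v_0,\quad h(0)=I,$$
on the compact manifold $S\times SO(n)$. Its solutions exist for all time, so
$$F(\eta)=h(1)^{-1}\cdot f(v(1))$$
is a bounded analytic function on $T_pS^m$. For small $\eta$ the solution is the curve in $L$ along which $u^\perp=\kappa$, and thus $F=f_0\circ\exp_p$ near the origin.

If $m=1$, then $F$ is affine and bounded, and hence constant. If $m\ge2$, then by analyticity $F\circ\exp_p^{-1}$ is a bounded harmonic function on $S^m\setminus\{-p\}$. Its singularity is removable, so it is again constant. This proves \eqref{goal}.

\medskip
By induction all the $R_k$ are analytic on $V$, so $g$ is regular. The last assertion follows from Prop.~\ref{necessary} and Theorem \ref{mainA}.
\end{proof}

\section{Examples}\label{examples}
Our examples are germs $dr^2+f(r)^2d\phi^2$ in polar coordinates, where $f$ is odd and $f'(0)=1$. The radial coframe is
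$$\theta_v=I+\frac{f(r)-r}{r^3}\,(r^2I-vv^T),\qquad r=|v|,$$
and it is analytic on $\R^2$ if $f$ is analytic on $\R$. We have $\delta=f(r)/r$, the connection form is $(f'-1)\,d\phi$, and the Gauss curvature is $-f''/f$.

\subsection{Orbifolds and Periods}
For $0<\beta<1$, let
$$f(r)=\frac{\sin r\,(1+\beta\cos r)}{1+\beta},\qquad \alpha=\frac{1-\beta}{1+\beta}.$$
The function $f$ is odd about each of its zeros, and $f'(\pi)=-\alpha$. Near a zero, rescaling $\phi$ turns the metric locally into an analytic metric written in polar coordinates. So the germ is regular.

Suppose that it has a complete continuation, and let $s$ be the map in the proof of Prop.~\ref{necessary}. On the circle $r=\pi$ we have $\theta=0$ and $\w=-(1+\alpha)\,d\phi$. Hence $s$ maps this circle into one $SO(2)$-orbit, whose finite stabilizer contains the rotation by $2\pi\alpha$. It follows that $\alpha$ is rational and that the continuation is not a manifold. Conversely, if $\alpha=a/b$ with positive integers $a,b$, then taking $0\le r\le\pi$ and $\phi$ modulo $2\pi/a$ gives a complete orbifold with cone points of orders $a$ and $b$.

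For irrational $\alpha$, the germ $g+dz^2$ is regular, and by Prop.~\ref{surfaces} it has no complete continuation. So the condition on periods in Theorem \ref{mainB} cannot be dropped.

\subsection{Finitely Many Derivatives}
For an integer $m\ge1$, let
$$f(r)=\sin r\,\bigl(1+re^{-r^2}\sin^{2m+1}r\bigr).$$
Near a positive zero $j\pi$, use $|r-j\pi|$ and $\phi$ as polar coordinates of a point $x\in\R^2$. On either side of the zero, the metric differs from the round metric by a tensor whose derivatives of order $l$ are $O(|x|^{2m+1-l})$. So $R_0,\ldots,R_{2m-1}$ have no poles.

The Gauss curvature is $1+c(r-\pi)^{2m-1}+\cdots$ with $c\ne0$. In a complete continuation all the rays would meet at $r=\pi$. Since $f'(\pi)=-1$, they would arrive there from every direction, and in particular from opposite directions. The curvature would then be an even function of $r-\pi$, which it is not. Thus no fixed finite set of the conditions in (c) is sufficient, and Theorem \ref{mainC} fails without the Einstein hypothesis.

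\subsection{Smooth Data}
Let $f$ be a smooth odd function which, for $r\ge0$, differs from $\sin r$ by a small nonzero function with compact support in $(\pi,2\pi)$. Then $\theta$, $\w$ and all the $R_k$ are smooth on $\R^2$. Suppose that $|\theta|^2$ were the pullback of a complete metric under an exponential map. Every point would be reached by a minimizing geodesic of length at most $\pi$, so the curvature would be identically $1$. This contradicts the choice of $f$ on $(\pi,2\pi)$.

\end{document}
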